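# Dimension theory for Baer \*-rings: necessary and sufficient axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaš extended Lück's dimension theory from finite von Neumann algebras to Baer \*-rings satisfying nine axioms, and later to strongly semihereditary rings with a positive definite involution. We determine exactly which rings carry such a dimension. For a Baer \*-ring without summands of type $\mathrm I_{\le2}$, the only condition is that the projection lattice be modular. This covers type $\mathrm{II}_1$ factors that are not semihereditary. We also give necessary and sufficient axioms for the accompanying splitting and $K_0$ theorems. Finally, we prove that the eighth axiom follows from the first seven, answering a question of Berberian and Vaš.

## 1. Introduction

Rings are unital, modules are right modules, and "f.g." means finitely generated. We write $r(x)$ for the right annihilator of $x$, $Z(M)$ for the singular submodule of $M$, and $Q$ for the maximal right ring of quotients of $R$. For a submodule $K\subseteq M$ put
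$$\overline K=\bigcap\{\ker f: f\in\operatorname{Hom}_R(M,R),\ f(K)=0\}.$$

If $X$ is a Stonean space, $C(X,[0,\infty])$ is a complete lattice. Its suprema agree with pointwise suprema off a meagre set, so addition distributes over nonempty suprema.

**Definition.** A *dimension* on $R$ is an isomorphism-invariant function $\dim$ from all $R$-modules to some such $C(X,[0,\infty])$ with the following properties.

- **(D1)** $\dim R=1$, and $\dim I\neq0$ for every nonzero right ideal $I$.
- **(D2)** $\dim M=\sup\{\dim P: P\subseteq M\text{ f.g. projective}\}$.
- **(D3)** $\dim M=\dim K+\dim M/K$ for all $K\subseteq M$.
- **(D4)** $\dim K=\dim\overline K$ whenever $K\subseteq M$ and $M$ is f.g.

Cofinality (preservation of directed unions) follows from (D2). The other assertions of the dimension theorems of [L] and [V1] follow from Proposition 3.2. In [V1], all functions taking the value $\infty$ are collapsed to a single symbol.

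In a Baer \*-ring, $e\sim f$ means that $e=w^*w$ and $f=ww^*$ for some $w$. The left and right projections of $x$ are $\operatorname{LP}(x)$ and $\operatorname{RP}(x)$, and "$\mathrm{LP}\sim\mathrm{RP}$" means that they are always equivalent. The *parallelogram law* (P) says that $e-e\wedge f\sim e\vee f-f$ for all projections $e,f$.

### Previous results

Lück [L] constructed a dimension for finite von Neumann algebras. Vaš [V1] did so for Baer \*-rings satisfying nine axioms of Berberian [B]:

- (A1) is finiteness: $x^*x=1$ implies $xx^*=1$.
- (A2) is the existence of projections and of unique positive square roots.
- (A3)–(A7) are five further axioms modelled on operator algebras.
- (A8) is (P) in every matrix ring $M_n(R)$.
- (A9) says that orthogonal sequences of projections in $M_n(R)$ have suprema.

She proved that these rings have the following property, and asked whether weaker axioms suffice.

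> **(V)** $R$ has a dimension; every f.g. module $M$ is the direct sum of $Z(M)$ and a projective module; and $P\mapsto P\otimes_RQ$ is a bijection on isomorphism classes of f.g. projective modules. In particular $K_0(R)\cong K_0(Q)$.

In [V2] she showed that (A9) is redundant. The most general existence theorem I know of is [V3, Theorem 6.1]. It gives a dimension on every *strongly semihereditary* ring with a positive definite involution. Strongly semihereditary means that, on both sides, the ring is nonsingular and its f.g. nonsingular modules are projective. Whether (A8) follows from (A1)–(A7) was asked in [B, §57] and is recorded as open in [V2, V3].

The bijection in (V) is asserted for all strongly semihereditary rings in [V3, Proposition 3.3(ii)]. It needs a further hypothesis, since it fails for a Dedekind domain with nontrivial class group.

Handelman [H] characterized the finite Baer \*-rings whose projection lattice is coordinatized by $Q$, using the condition of strong modularity recalled below. He also considered finite Baer \*-rings that are of type II or have four or more equivalent orthogonal projections with sum 1. For these he proved that the square root axiom implies $\mathrm{LP}\sim\mathrm{RP}$, and that $\mathrm{LP}\sim\mathrm{RP}$ passes to matrix rings. Ara [A] characterized the \*-regular rings whose matrix rings are \*-regular and satisfy $\mathrm{LP}\sim\mathrm{RP}$.

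### Results

A projection $p$ is *abelian* if all projections of $pRp$ are central in $pRp$. A Baer \*-ring has *no abelian summand* if no nonzero central projection is abelian. It has *no summand of type* $\mathrm I_{\le2}$ if no nonzero central projection is a sum of two orthogonal abelian projections, one of which may be zero. Consider three conditions.

- **(SM)** (Strong modularity.) If $r(x)=0$, then $xR$ is essential in $R$.
- **(F)** If $r(x)=0$, then $r(x^*)=0$.
- **(M)** The lattice of projections is modular.

**Theorem A.** *Let $R$ be a Baer \*-ring.*

1. *$R$ has a dimension if and only if (SM) holds.*
2. *If $R$ has no abelian summand, it has a dimension if and only if (F) holds.*
3. *If $R$ has no summand of type $\mathrm I_{\le2}$, it has a dimension if and only if (M) holds.*
4. *If $R$ satisfies (A1) and (A2), it has a dimension.*

Neither type restriction can be dropped (Examples 7.1 and 7.2). All the rings treated in [L, V1, V2, V3] are semihereditary. Theorem A applies to Baer \*-factors that are not, including one of type $\mathrm{II}_1$ (Example 7.3).

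Every Baer \*-ring is a product $A\times R'$, where $A$ is abelian and $R'$ has no abelian summand [B, §15]. The next theorem gives the weakest possible axioms for (V).

**Theorem B.** *A Baer \*-ring $R=A\times R'$ satisfies (V) if and only if both of the following hold.*

- **(K)** *$r(x)\cong r(x^*)$ as modules, for every $x\in R$.*
- **(Ab)** *Every f.g. right ideal of $A$ is principal, and $M_2(A)$ is a Baer ring.*

*In that case $Q$ is the classical ring of quotients of $R$. In particular, if there is no abelian summand, (V) is equivalent to the single axiom (K).*

**Theorem C.** *Let $R$ be a finite Baer \*-ring.*

1. *If $R$ satisfies (P) and has no summand of type $\mathrm I_{\le2}$, then it satisfies $\mathrm{LP}\sim\mathrm{RP}$.*
2. *If $R$ satisfies $\mathrm{LP}\sim\mathrm{RP}$ and has no abelian summand, then it satisfies (V), and every $M_n(R)$ is a finite Baer \*-ring with $\mathrm{LP}\sim\mathrm{RP}$.*
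3. *If $R$ satisfies (A1)–(A7), then every $M_n(R)$ satisfies $\mathrm{LP}\sim\mathrm{RP}$. Hence (A8) follows from (A1)–(A7).*

These results rest on a criterion that needs no involution.

**Theorem D.** *A ring $R$ has a dimension if and only if:*

1. *every nonzero right ideal contains a nonzero f.g. projective module;*
2. *$Q$ is directly finite; and*
3. *$Q$ is a left ring of quotients of $R$, that is, for $a,b\in Q$ with $a\ne0$ there is $s\in R$ with $sa\neq0$ and $sb\in R$.*

*In particular, every ring that is nonsingular and extending on both sides has a dimension. This includes all strongly semihereditary rings.*

Here *extending* means that essentially closed one-sided ideals are direct summands.

**What is new.** The main new steps are the implications (M) ⇒ (F) ⇒ (SM), which need no axiom on equivalence of projections, and the characterization in Theorem B. Theorem D removes both the involution and semiheredity from [V3, Theorem 6.1]. Its proof combines Lück's supremum formula with the dimension theory of Goodearl and Boyle.

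Parts 1 and 2 of Theorem C extend Handelman's theorems. They weaken the type restrictions and replace the square root axiom by its consequence (P) (see [Ma2]). Lemma 4.2 is Kaplansky's argument [K]. Proposition 4.7 is essentially due to Handelman and is proved here for completeness.

## 2. Quoted results

**(Q1) Nonsingular rings** ([G1, Chapters 1–2], [G2, Chapters 2 and 9]). Let $R$ be right nonsingular.

- Singular modules are closed under extensions, and $M/Z(M)$ is nonsingular. Singular modules form the torsion class of both the Goldie and the Lambek torsion theory.
- A submodule $K$ of a nonsingular module $M$ is essential exactly when $M/K$ is singular. It is essentially closed exactly when $M/K$ is nonsingular.
- $Q$ is regular and right self-injective. For f.g. projective $P$, the injective hull $E(P)$ is $P\otimes_RQ$. The map $I\mapsto E(I)$ is an order isomorphism from the essentially closed right ideals of $R$ onto the principal right ideals of $Q$.
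- Nonsingular injective $R$-modules are nonsingular $Q$-modules, and $R$-linear maps between them are $Q$-linear. Each submodule of such a module has a unique injective hull inside it.
- F.g. nonsingular $Q$-modules are projective and injective. They are finite direct sums of copies of principal right ideals, and any two finite direct decompositions of one have isomorphic refinements.

**(Q2) Dimension over $Q$** ([GB], [G2, Chapters 9–11], [GW, §5-3]). Let $Q$ be a directly finite, regular, right self-injective ring. Let $X$ be the Stone space of its central idempotents, and let $\chi_z$ be the characteristic function corresponding to a central idempotent $z$. There is an additive injective map $d$ from isomorphism classes of f.g. projective $Q$-modules to $C(X,[0,\infty))$ with $d(zQ)=\chi_z$. If a directed family of f.g. submodules $S_i$ of a f.g. projective module $S$ has essential union, then $d(S)=\sup d(S_i)$.

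**(Q3) Utumi's theorems** ([U], [G2, Theorem 9.29]). Suppose that $R$ is nonsingular on both sides and that every essentially closed one-sided ideal is an annihilator. Then its maximal left and right rings of quotients coincide. A regular ring that is self-injective on both sides is directly finite.

**(Q4) Continuous geometries** ([K], [I], [Ma1, Chapter V]). A complete modular orthocomplemented lattice $L$ is a continuous geometry. In particular, $e\wedge\sup f_i=\sup(e\wedge f_i)$ for directed families $(f_i)$. Let $X$ be the Stone space of its centre. There is a unique map $D:L\to C(X,[0,1])$ such that $D(z)=\chi_z$ for central $z$ and
$$D(e\vee f)+D(e\wedge f)=D(e)+D(f).$$
It has these further properties.

- $D$ is strictly increasing and preserves directed suprema.
- $D(z\wedge e)=\chi_zD(e)$ for central $z$.
- $D(e)=D(f)$ if and only if $e$ and $f$ are *perspective*, that is, have a common complement.
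- If $D(e)\le D(f)$, then $D(e)=D(f')$ for some $f'\le f$.

## 3. Arbitrary rings

A nonzero projective module is never singular. So condition 1 of Theorem D implies that $R$ is right nonsingular. Also, a module that is not singular contains a copy of a nonzero right ideal: if $r(m)\cap I=0$, then $mI\cong I$.

**Lemma 3.1.** *Under condition 1 of Theorem D, every module $M$ contains a direct sum $N=\bigoplus P_i$ of f.g. projective modules that embeds essentially in $M/Z(M)$. In particular, $M/N$ is singular.*

*Proof.* Take a maximal independent family of nonzero f.g. projective submodules. Their sum $N$ is nonsingular, so $N\cap Z(M)=0$. If its image in $M/Z(M)$ is not essential, there is $M_1\supsetneq Z(M)$ with $M_1\cap N=0$. Since $M_1$ is not singular, it contains a nonzero f.g. projective module. This contradicts maximality. ∎

**Proposition 3.2.** *Suppose that $R$ has a dimension.*

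1. *$R$ is right nonsingular, and $\dim M=0$ exactly when $M$ is singular. So the dimension, Goldie and Lambek torsion theories coincide.*
2. *In a f.g. module $M$ we have $\overline0=Z(M)$. This is the largest submodule having no nonzero map to $R$.*
3. *$\dim$ is the only isomorphism-invariant, cofinal function satisfying (D3) and (D4) with the given values on f.g. projective modules.*

*Proof.* By (D1) and (D2), condition 1 of Theorem D holds. Singular modules have dimension zero by (D2). Any other module contains a copy of a nonzero right ideal, so has nonzero dimension. This proves 1.

For 2, we have $\operatorname{Hom}(Z(M),R)=0$, and every submodule with this property lies in $\overline0$. Conversely, $\overline0$ is singular by (D4) and part 1.

A function as in 3 vanishes on f.g. singular modules by (D4), and then on all singular modules by cofinality. Lemma 3.1, (D3) and cofinality now determine it. ∎

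**Proof of Theorem D.** *Necessity.* Condition 1 was just noted. Since $Q/R$ is singular, $\dim Q_R=1$. Thus $Q\cong Q\oplus N$ forces $\dim N=0$, and so $N=0$ because $N$ is nonsingular. This gives condition 2.

Let $a,b\in Q$ with $a\ne0$, and put $N=R+aR+bR$. By Proposition 3.2(2), there is $f:N\to R$ with $f(a)\neq0$. Since $N/R$ is singular and $Q$ is nonsingular, $f$ is left multiplication by $s=f(1)$. This gives condition 3.

*Sufficiency.* For a nonsingular injective module $E$, put
$$\delta(E)=\sup\{d(S): S\text{ a f.g. }Q\text{-submodule of }E\}.$$
Every f.g. submodule of $E_1\oplus E_2$ lies in some $S_1\oplus S_2$ with $S_j\subseteq E_j$ f.g. Hence $\delta(E_1\oplus E_2)=\delta(E_1)+\delta(E_2)$. Define
$$\widehat M=E(M/Z(M)),\qquad \dim M=\delta(\widehat M).$$
Singular modules have dimension zero, and $\dim P=d(P\otimes_RQ)$ for f.g. projective $P$. Property (D1) follows from (Q2).

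For (D3), let $K\subseteq M$ and write $\widehat M=\widehat K\oplus C$. The induced map $\psi:M\to C$ has essential image. The modules $\ker\psi/(K+Z(M))$ and $(K+Z(M))/K$ are singular. So $\ker\psi/K$ is singular, and it equals $Z(M/K)$ because $C$ is nonsingular. Therefore $\widehat{M/K}\cong C$, and (D3) follows.

For (D2), take $\bigoplus P_i$ as in Lemma 3.1. For a finite set $J$ of indices, let $P_J=\bigoplus_{i\in J}P_i$, and let $B_J$ be its injective hull in $\widehat M$. The $B_J$ form a directed family with essential union. Let $S\subseteq\widehat M$ be a f.g. $Q$-submodule. Then $S/(S\cap B_J)$ is nonsingular, hence projective, so $S\cap B_J$ is f.g. By (Q2),
$$d(S)=\sup_J d(S\cap B_J)\le\sup_J\dim P_J.$$
Together with the monotonicity given by (D3), this proves (D2).

For (D4), let $N$ be nonsingular with generators $n_1,\dots,n_k$, and let $0\ne n\in N$. The $Q$-module $NQ\subseteq\widehat N$ is projective. So there is a $Q$-linear map $\varphi:NQ\to Q$ with $\varphi(n)\ne0$. Applying condition 3 $k$ times gives $s\in R$ with $s\varphi(n)\neq0$ and $s\varphi(n_j)\in R$ for all $j$. Thus maps $N\to R$ separate points. Consequently $\overline K/K=Z(M/K)$ whenever $M$ is f.g., and (D4) follows.

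Finally, let $R$ be nonsingular and extending on both sides. Each $r(x)$ is essentially closed, hence a direct summand, so $xR$ is projective. This gives condition 1, and (Q3) gives conditions 2 and 3. A strongly semihereditary ring is extending, since $R/I$ is projective for every essentially closed $I$. ∎

From now on, $\dim$ denotes the dimension just constructed.

## 4. Proof of Theorem A

Let $R$ be a Baer \*-ring. We use the elementary rules of [B, §§3–4]. These include $r(x)=(1-\operatorname{RP}(x))R$, $\operatorname{LP}(x)=\operatorname{RP}(x^*)$, $(e\wedge f)R=eR\cap fR$, and
$$\operatorname{RP}(xy)=\operatorname{RP}(\operatorname{RP}(x)y),\qquad \operatorname{LP}(xy)=\operatorname{LP}(x\operatorname{LP}(y)).$$
In any Rickart \*-ring we also have
$$\operatorname{RP}((1-f)e)=e-e\wedge f,\qquad\operatorname{LP}((1-f)e)=e\vee f-f.\tag{1}$$

Write $e\approx f$ if $e=\operatorname{RP}(x)$ and $f=\operatorname{LP}(x)$ for some $x$. By these rules, $\approx$ is an equivalence relation. It is compatible with finite orthogonal sums and with multiplication by central projections.

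**Lemma 4.1.** *The centre of the projection lattice consists of the central projections of $R$.*

*Proof.* Central projections clearly lie in the centre of the lattice. Conversely, let $z$ lie in that centre. Then $e=(e\wedge z)+(e\wedge(1-z))$ for every projection $e$, so $z$ commutes with all projections.

Let $x\in(1-z)Rz$. Then $u=z+x$ is idempotent, so $uR=r(1-u)$ is generated by a projection. Hence $z=zu\in uR$, so $z=uz=z+x$ and $x=0$. Taking adjoints gives $zR(1-z)=0$ as well. ∎

**Lemma 4.2.** *Let $\equiv$ be an equivalence relation on projections such that $e-e\wedge f\equiv e\vee f-f$ for all $e,f$. Suppose that $e\le f$ and $e\equiv f$ imply $e=f$. Then (M) holds, and $D(e)=D(f)$ implies $e\equiv f$.*

*Proof.* Suppose $e\le f$, $e\wedge g=f\wedge g$ and $e\vee g=f\vee g$. Then $e-e\wedge g\equiv f-e\wedge g$, so $e=f$. Thus the lattice contains no pentagon and is modular. If $g$ is a common complement of $e$ and $f$, then $e\equiv1-g\equiv f$. ∎

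**Lemma 4.3.** *We have (SM) ⇒ (F) ⇒ (M). Under (F), $e\approx f$ if and only if $D(e)=D(f)$.*

*Proof.* The first implication holds because $xR\subseteq\operatorname{LP}(x)R$.

Condition (F) says that $1\approx e$ implies $e=1$. If $e\le f$ and $e\approx f$, then $e+1-f\approx1$, so $e=f$. By (1), Lemma 4.2 applies to $\approx$.

It remains to exclude $e\approx f$ with $D(e)\ne D(f)$. By symmetry, we may assume that $D(e)<D(f)$ on a nonempty clopen set, corresponding to a central projection $z$. Choose $f'\le zf$ with $D(f')=D(ze)$. Then $f'\ne zf$, although $f'\approx ze\approx zf$. This is a contradiction. ∎

We identify central projections with clopen subsets of $X$. Call a projection $p$ *small* if $D(p)\le\frac12$.

**Lemma 4.4.** *Assume (M).*

1. *Let $k\in\{2,3\}$. Suppose that no nonzero central projection is an orthogonal sum of fewer than $k$ abelian projections. Then every nonzero projection has a nonzero subprojection with $D\le 1/k$.*
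2. *If $R$ has no abelian summand, every projection is an orthogonal sum of three small projections.*

*Proof.* (1) First let $p$ be nonabelian, and choose $e\le p$ not central in $pRp$. If $D(e)D(p-e)=0$, then $e=zp$, where $z$ is the closure of $\{D(e)>0\}$. This is impossible. So $D(e)$ and $D(p-e)$ are both positive at some point. One of them lies strictly between $0$ and $\frac23D(p)$ on a clopen neighbourhood of that point. Thus $p$ has a nonzero subprojection with $D\le\frac23D(p)$.

Since $(2/3)^3<1/3$, this settles the case of a projection without nonzero abelian subprojections. It remains to treat a nonzero abelian projection $p$.

If $e\le p$, then $eR(p-e)=0$. The right annihilator of $eR$ is a two-sided ideal, so its generating projection $1-c$ is central. Then $e\le c$ and $p-e\le1-c$, so $e=cp$. By (Q4) it follows that, for every projection $h$,
$$D(h)\le D(p)\ \Longrightarrow\ D(h)=\chi_cD(p)\text{ for some central projection }c.\tag{2}$$

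Suppose that $D(p)>1/k$ on a nonzero central projection $z$, and replace $p$ by $zp$. Choose orthogonal $p_1,\dots,p_j\le z$ with $D(p_i)=D(p)$ and $j$ maximal. Necessarily $j<k$. By (2), each subprojection of $p_i$ has the form $cp_i$ with $c$ central, so $p_i$ is abelian.

Put $g=z-\sum p_i$. By maximality, $D(g)<D(p)$ on some nonzero central $z'\le z$. Then (2) gives $z'g=0$. So $z'=\sum z'p_i$, contrary to the hypothesis. Hence $D(p)\le1/k$.

(2) Since $D$ preserves directed suprema, Zorn's lemma gives a maximal small $e\le p$ and then a maximal small $f\le p-e$. Put $g=p-e-f$, and suppose that $D(g)>\frac12$ on a nonzero central $z$. Then $e+zf$ is small, so $zf=0$. By part 1 there is a nonzero small $h\le zg$. Now $f+h$ is small, contradicting the maximality of $f$. ∎

**Proposition 4.5.** *If $R$ has no summand of type $\mathrm I_{\le2}$, then (M) implies (F).*

*Proof.* We show that $D(\operatorname{LP}(x))=D(\operatorname{RP}(x))$ for every $x$. Put $e=\operatorname{RP}(x)$ and $f=\operatorname{LP}(x)$.

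*Step 1: suppose $ef=0$.* The element $u=e+x$ is idempotent, so $uR=gR$ for a projection $g\le e+f$. We have $eu=e$ and $fu=x$. Moreover, each of $et=0$ and $xt=0$ implies $ut=0$. Hence $g\wedge e=g\wedge f=0$. From $x=u-e$ and $e=u-x$ we get $g\vee e=g\vee f=e+f$. Therefore $D(e)=D(f)$.

*Step 2: suppose $D(e)\le\frac13$.* The element $y=(1-e)x$ has $\operatorname{RP}(y)\le e$ and $\operatorname{LP}(y)\le1-e$. Since $x=ex+y$, we have $f\le e+\operatorname{LP}(y)$. Step 1 applied to $y$ gives
$$D(f)\le2D(e)\le1-D(e).$$
Choose $e'\le1-f$ with $D(e')=D(e)$. These two projections are perspective, so $e'\approx e$ by (1). Take $w$ with $\operatorname{RP}(w)=e'$ and $\operatorname{LP}(w)=e$. Then $\operatorname{RP}(xw)=e'$ and $\operatorname{LP}(xw)=f$ are orthogonal. Step 1 gives $D(f)=D(e')=D(e)$.

*Step 3: the general case.* By Lemma 4.4, $e$ is the supremum of an orthogonal family $(e_i)$ with $D(e_i)\le\frac13$. We have $\operatorname{RP}(xe_i)=e_i$. Also $f=\sup\operatorname{LP}(xe_i)$, because $tx=0$ if and only if $txe_i=0$ for all $i$. Step 2 and (Q4) give
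$$D(f)\le\sum_iD(\operatorname{LP}(xe_i))=\sum_iD(e_i)=D(e),$$
where the sums are suprema of finite partial sums. Applying this to $x^*$ gives equality. In particular, $e=1$ implies $f=1$. ∎

**Proposition 4.6.** *If $R$ has no abelian summand, then (F) implies (SM).*

*Proof.* We use Lemma 4.3 throughout. Suppose that $r(x)=0$ and $xR\cap yR=0$ with $y\ne0$. Multiplying $y$ on the right by a nonzero small subprojection of $\operatorname{RP}(y)$, we may assume that $f=\operatorname{RP}(y)$ is small. Put $g=\operatorname{LP}(y)$, so that $D(g)=D(f)$.

Let $eR=r((1-g)x)$ with $e$ a projection. By (F), $\operatorname{LP}(x)=1$, so $\operatorname{LP}((1-g)x)=1-g$. Hence $1-e\approx1-g$, and $D(e)=D(g)\le\frac12$.

Choose $f'\le1-e$ with $D(f')=D(f)$. Choose $w$ with $\operatorname{RP}(w)=f'$ and $\operatorname{LP}(w)=f$, and put
$$t=xe+yw.$$
Since $xR\cap yR=0$, the equation $ts=0$ is equivalent to $xes=yws=0$, and so to $es=f's=0$. Thus $\operatorname{RP}(t)=e+f'$. On the other hand, $gt=t$. Therefore
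$$2D(g)=D(\operatorname{RP}(t))=D(\operatorname{LP}(t))\le D(g).$$
So $g=0$, contradicting $y\ne0$. ∎

**Proposition 4.7.** *Under (SM), every essentially closed right ideal is generated by a projection.*

*Proof.* First we show that $xR$ is essential in $\operatorname{LP}(x)R$ for every $x$. By Lemma 4.3 there is $w$ with $\operatorname{RP}(w)=1-\operatorname{RP}(x)$ and $\operatorname{LP}(w)=1-\operatorname{LP}(x)$. Then $r(x+w)=0$, so $xR\oplus wR$ is essential in $R$. Its intersection with $\operatorname{LP}(x)R$ is $xR$, which proves the claim.

The ring $R$ is nonsingular, since annihilators are direct summands. Let $I$ be essentially closed, so that $R/I$ is nonsingular. By the claim, $x\in I$ implies $\operatorname{LP}(x)\in I$. If $e,f\in I$ are projections, then $(1-f)e=e-fe\in I$, so $e\vee f\in I$ by (1).

Thus the projections in $I$ form a directed set. Let $p$ be its supremum, so that $I\subseteq pR$. If $0\ne y\in pR$, then (Q4) gives a projection $e\in I$ with $e\wedge\operatorname{LP}(y)\ne0$. By the claim, $yR$ meets $(e\wedge\operatorname{LP}(y))R\subseteq I$ nontrivially. So $I$ is essential in $pR$, and hence $I=pR$. ∎

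**Proof of Theorem A.** Suppose that $R$ has a dimension and $r(x)=0$. Then $xR\cong R$ has dimension 1. A right ideal meeting $xR$ trivially therefore has dimension zero, and is zero. So (SM) holds.

Conversely, assume (SM). By Proposition 4.7 and the involution, $R$ is nonsingular and extending on both sides, so Theorem D applies. This proves part 1. Parts 2 and 3 follow from Lemma 4.3 and Propositions 4.5 and 4.6.

For part 4, recall that (A2) implies $\mathrm{LP}\sim\mathrm{RP}$ [B, p. 131], and that it gives a nonzero projection in every nonzero right ideal. With (A1), the first fact gives (F). Hence the factor $R'$ satisfies (SM).

In the abelian factor $A$, every nonzero right ideal $I$ contains a nonzero central projection $z$. If $r(x)=0$ in $A$, then $0\ne xz=zx\in xA\cap I$. So $A$ satisfies (SM) too. ∎

Under (SM), Proposition 4.7 and (Q1) show that $p\mapsto pQ$ is an isomorphism from the projection lattice onto the lattice of principal right ideals of $Q$. This identifies the two spaces $X$. The uniqueness in (Q4) then gives
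$$\dim pR=d(pQ)=D(p).\tag{3}$$

## 5. Proof of Theorem B

**Lemma 5.1.** *Condition (K) holds if and only if (F) holds and $D(e)=D(f)$ implies $eR\cong fR$.*

*Proof.* Clearly (K) implies (F). Assume (F). By Lemma 4.3, $D(e)=D(f)$ if and only if $1-e\approx1-f$. This means precisely that $eR=r(x)$ and $fR=r(x^*)$ for some $x$. ∎

**Lemma 5.2.** *Assume (SM). Let $p_i,q_j$ be finitely many projections with $\bigoplus p_iQ\cong\bigoplus q_jQ$. Then there are orthogonal decompositions $p_i=\sum_jp_{ij}$ and $q_j=\sum_iq_{ij}$ with $D(p_{ij})=D(q_{ij})$.*

*Proof.* By refinement and (3), there are projections $a_{ij}$ with $D(p_i)=\sum_jD(a_{ij})$ and $D(q_j)=\sum_iD(a_{ij})$. Use (Q4) to split off successively subprojections of $p_i$, and of $q_j$, with these dimensions. The remainders have dimension zero, so they vanish. ∎

**Necessity.** Assume (V). Then (SM) and (F) hold. If $D(e)=D(f)$, then $eQ\cong fQ$ by (3) and (Q2), so $eR\cong fR$. Lemma 5.1 gives (K).

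A f.g. right ideal $I$ is nonsingular, hence projective. We have $I\otimes_RQ\cong E(I)=pQ$ for some projection $p$. So $I\cong pR$, and $I$ is principal.

The right annihilator of a subset of $M_2(R)$ is $\operatorname{Hom}(R^2,N)$, where $N$ is the common kernel of that subset. Since $R^2/N$ is nonsingular, it is projective, so $N$ is a direct summand. Hence $M_2(R)$ is a Baer ring. Both properties pass to the factor $A$, which gives (Ab).

**Sufficiency.** Assume (K) and (Ab). We may treat $A$ and $R'$ separately. In each case we show that (SM) holds, and that 1 is a finite orthogonal sum of projections $g$ with the following property:

> $(*)$ Every f.g. $R$-submodule of $gQ$ is isomorphic to $pR$ for some projection $p$.

Note that under (SM), Proposition 4.7 shows that every cyclic nonsingular module is isomorphic to some $pR$.

*Case 1: $R$ has no abelian summand.* Proposition 4.6 gives (SM). By Lemma 4.4(2), it suffices to prove $(*)$ for small $g$.

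Take two cyclic submodules of $gQ$, isomorphic to $eR$ and $fR$. Since $\dim(gQ)_R=D(g)$, equation (3) shows that $e$ and $f$ are small. Choose $f'\le1-e$ with $D(f')=D(f)$. By Lemma 5.1,
$$eR\oplus fR\cong(e+f')R.$$
The sum of our two submodules is a quotient of this module, so it is cyclic. By induction, every f.g. submodule of $gQ$ is cyclic, and $(*)$ follows.

*Case 2: $R$ is abelian.* Then $R$ is directly finite by (F): if $yx=1$, then $r(x)=0$, so $(1-xy)x=0$ forces $xy=1$.

Suppose that $r(x)=0$ and $xR\cap yR=0$. By (Ab), $xR\oplus yR=tR$ for some $t$. So $R\oplus yR$ is isomorphic to the direct summand $\operatorname{RP}(t)R$ of $R$. Direct finiteness gives $y=0$. Thus (SM) holds.

We prove $(*)$ for $g=1$. It suffices to show that a two-generated submodule $N\cong R^2/K$ of $Q$ is cyclic. By Proposition 3.2(2), $K$ is an intersection of kernels of maps $R^2\to R$. Since $M_2(R)$ is Baer, $K$ is a direct summand. So $N$ embeds in $R^2$.

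F.g. right ideals are principal, hence projective. Projecting to one coordinate and splitting therefore gives $N\cong eR\oplus fR$ for projections $e,f$, which are central. Now $\chi_e+\chi_f=\dim N\le1$. Hence $ef=0$, and $N\cong(e+f)R$ is cyclic.

*Conclusion in both cases.* A f.g. nonsingular module $M$ embeds in the f.g. projective $Q$-module $MQ\subseteq\widehat M$. So it embeds in a finite direct sum of modules $gQ$ satisfying $(*)$. Projecting to these summands in turn, and splitting off the images, gives
$$M\cong p_1R\oplus\dots\oplus p_mR.\tag{4}$$
Applying this to $M/Z(M)$ proves the splitting of all f.g. modules.

Every f.g. projective $Q$-module has the form $\bigoplus p_iQ$, so $P\mapsto P\otimes_RQ$ is surjective on isomorphism classes. It is injective by (4) and Lemmas 5.2 and 5.1. This proves (V).

Finally, let $q\in Q$. The module $R+qR$ is projective with injective hull $Q$, so it is isomorphic to $R$. Write $R+qR=uR$, with $1=us$ and $q=ua$ for some $s,a\in R$. Since $Q$ is directly finite, $q=s^{-1}a$.

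Every non-zero-divisor of $R$ has zero right annihilator in the directly finite regular ring $Q$, so it is invertible there. Thus $Q$ is the classical left ring of quotients. By the involution, $R$ is also right Ore, so $Q$ is its two-sided classical ring of quotients. ∎

## 6. Proof of Theorem C

**Part 1.** In a finite Baer \*-ring, $e\le f$ and $e\sim f$ imply $e=f$. So Lemma 4.2 applies to $\sim$. It gives (M), and shows that $D(e)=D(f)$ implies $e\sim f$. Proposition 4.5 and Lemma 4.3 give $D(\operatorname{LP}(x))=D(\operatorname{RP}(x))$. Hence $\operatorname{LP}(x)\sim\operatorname{RP}(x)$. ∎

**Common setup for parts 2 and 3.** In both parts $R$ is finite and satisfies $\mathrm{LP}\sim\mathrm{RP}$, so (F) holds. It has a dimension by Theorem A. By Lemma 4.3,
$$D(e)=D(f)\ \Longrightarrow\ e\sim f.\tag{5}$$

Give $R^m$ the form $\langle\xi,\eta\rangle=\xi^*\eta$. Call a module with a form *standard* if it is isometric to an orthogonal sum $p_1R\perp\dots\perp p_mR$, where the $p_i$ are projections. Lemma 5.2 and (5) show that standard modules of equal dimension are isometric.

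Suppose that $M_n(R)$ is a Rickart \*-ring and $x\in M_n(R)$. Then $xR^n\cong\operatorname{RP}(x)R^n$ and $\overline{xR^n}=\operatorname{LP}(x)R^n$. By (D4),
$$\dim\operatorname{RP}(x)R^n=\dim\operatorname{LP}(x)R^n.\tag{6}$$

**Part 2.** By (5) and Lemma 5.1, (K) holds. Theorem B gives (V).

We claim that the kernel of any map from a standard module to $R^n$ is standard. By Lemma 4.4(2), $R^n$ is a finite direct sum of modules $gR$ with $g$ small. By successive restriction, we may assume that the target is one such $gR$. We may also assume that the source is $p_1R\perp\dots\perp p_mR$ with all $p_i$ small. We use induction on $m$.

If $m=1$, the map is left multiplication by some $x\in gRp_1$. Its kernel is $(p_1-\operatorname{RP}(x))R$.

Let $m\ge2$. By (Q4) and (5), $p_2$ is equivalent to a subprojection of $1-p_1$. So $p_1R\perp p_2R$ is isometric to some $pR$. On $pR$ the map is left multiplication by some $x\in gRp$. The projection $e=\operatorname{RP}(x)$ is small, since $D(e)=D(\operatorname{LP}(x))\le D(g)$. The whole kernel is the orthogonal sum of $(p-e)R$ and the kernel on
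$$eR\perp p_3R\perp\dots\perp p_mR.$$
The latter is standard by induction. This proves the claim.

Now let $N\subseteq R^n$ be the common kernel of a subset of $M_n(R)$. By (V), $N$ is a direct summand. So it is the kernel of a single map, and is standard. An isometry from $p_1R\perp\dots\perp p_mR$ onto $N$ is given by an $n\times m$ matrix $u=u\operatorname{diag}(p_i)$ with $u^*u=\operatorname{diag}(p_i)$. Then $uu^*$ is a projection with range $N$.

Hence $M_n(R)$ is a Baer \*-ring, and the ranges of its projections are standard. By (6), the ranges of $\operatorname{RP}(x)$ and $\operatorname{LP}(x)$ are isometric. This says that $\operatorname{RP}(x)\sim\operatorname{LP}(x)$. Finally, if $x^*x=1$, then $(1-xx^*)R^n$ has dimension zero, so $xx^*=1$. ∎

**Part 3.** We use these consequences of (A1)–(A7), recorded in [V1, §2]:

- $Q$ is a regular Baer \*-ring containing $R$ as a \*-subring, with the same projections. It is the two-sided classical ring of quotients of $R$, and $2$ is invertible.
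- For $v\in Q^n$, the element $v^*v$ has a self-adjoint square root in $Q$, and $v^*v=0$ only if $v=0$.
- Every $M_n(R)$ is a Rickart \*-ring.

First, every projection $p\in M_n(Q)$ lies in $M_n(R)$. Indeed, write $1-p=s^{-1}a$ with $s\in R$ and $a\in M_n(R)$. Let $p'$ be the projection generating the right annihilator of $a$ in $M_n(R)$. Clearing right denominators gives $pM_n(Q)=p'M_n(Q)$, so $p=p'$.

Consequently, every partial isometry $w\in M_n(Q)$ lies in $M_n(R)$, because
$$\frac12\begin{pmatrix}w^*w&w^*\\ w&ww^*\end{pmatrix}$$
is a projection in $M_{2n}(Q)$.

Next we apply the Gram–Schmidt process over $Q$ (compare [A]). Let $v\in Q^n$, write $v^*v=c^2$ with $c=c^*$, and put $p=\operatorname{RP}(c)$. Then $v(1-p)=0$, and $c$ has a self-adjoint inverse $c'$ in $pQp$. The vector $u=vc'$ satisfies $u^*u=p$ and $uQ=vQ$.

If $v$ is one of $k$ generators of a submodule $N\subseteq Q^n$, then $N=uQ\perp(1-uu^*)N$, and the second summand has $k-1$ generators. By induction, every f.g. submodule of $Q^n$ is isometric to some $p_1Q\perp\dots\perp p_kQ$. By Lemma 5.2 and (5), isomorphic f.g. submodules of $Q^n$ are isometric.

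Let $x\in M_n(R)$. By (6) and (Q2), $\operatorname{RP}(x)Q^n\cong\operatorname{LP}(x)Q^n$. So there is a partial isometry $w\in M_n(Q)$ with $w^*w=\operatorname{RP}(x)$ and $ww^*=\operatorname{LP}(x)$. It lies in $M_n(R)$. Thus $M_n(R)$ satisfies $\mathrm{LP}\sim\mathrm{RP}$, and (1) gives (A8). ∎

## 7. Examples

**Example 7.1: abelian summands.** Give the free algebra $\mathbb R\langle a,b\rangle$ the involution that reverses words. It is a domain, hence an abelian Baer \*-ring, and it satisfies (F), (K) and $\mathrm{LP}\sim\mathrm{RP}$. Since $aR\cap bR=0$, it fails (SM). So it has no dimension.

**Example 7.2: type $\mathrm I_2$.** Let $S=\mathbb R\langle\!\langle a,b\rangle\!\rangle$ be the ring of noncommutative power series with the same involution, and let $R=M_2(S)$. The ring $S$ is a local semifir [C, §2.9]. So an intersection of kernels of maps $S^2\to S$ is $0$, $S^2$, or $uS$ with $u$ unimodular.

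In the last case $u^*u$ has positive constant term. The binomial series gives it an invertible self-adjoint square root, so we may normalize to $u^*u=1$. Hence $R$ is a Baer \*-ring whose projections are $0$, $1$ and the matrices $uu^*$.

The lattice has height two, so it is modular. All the projections $uu^*$ are equivalent, so (P) holds. The ring is finite because $S$ is local. However, $x=\begin{pmatrix}a&b\\0&0\end{pmatrix}$ has $r(x)=0$ and $r(x^*)\neq0$. Thus the type restriction in Theorems A(3) and C(1) cannot be weakened to "no abelian summand".

**Example 7.3: dimension without semiheredity.** *There are Baer \*-factors that have a dimension but are not semihereditary. The projection lattice can have any finite height $n\geq2$, or be atomless (type $\mathrm{II}_1$).*

Let $K=\mathbb C(t_1,t_2,\dots)$. Give it a monomial valuation $v$, trivial on $\mathbb C$, for which the $v(t_i)$ are positive and rationally independent. The residue field is $\mathbb C$.

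Let $h_1,\dots,h_n$ be distinct squarefree monomials. Their values are distinct modulo $2v(K^\times)$. So the bilinear form $\langle\xi,\eta\rangle=\sum h_j\xi_j\eta_j$ satisfies
$$v\langle\xi,\xi\rangle=\min_j\,\bigl(2v(\xi_j)+v(h_j)\bigr).\tag{7}$$
In particular, it is anisotropic. Give $T=M_n(K)$ the adjoint involution, and put
$$B=\{x\in T:\ v(x_{jk})+\tfrac12v(h_j/h_k)\ge0\text{ for all }j,k\}.$$

This is a \*-subalgebra over $\mathbb C$. A rank-one projection has entries $\xi_j\xi_kh_k/\langle\xi,\xi\rangle$, so it lies in $B$ by (7). Hence every principal right ideal of $T$ is generated by a projection in $B$.

For $j\ne k$ the defining inequality is automatically strict. Taking residues of the diagonal entries therefore gives a $\mathbb C$-algebra homomorphism $\pi:B\to\mathbb C^n$ with $\pi(x^*)=\pi(x)$. The principal minor of $x$ on the support of $\pi(x)$ has valuation zero, since all its terms except the diagonal one have positive valuation. Hence
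$$|\operatorname{supp}\pi(x)|\le\operatorname{rank}x.\tag{8}$$

For type $\mathrm{II}_1$, take $n=2^m$ and use all squarefree monomials in $t_1,\dots,t_m$. The embeddings $x\mapsto\operatorname{diag}(x,x)$ are compatible with the involution, with $B$, with $\pi$, and with the normalized rank $\operatorname{rk}$. Now let $T$ be the rank completion of the union. This is von Neumann's continuous ring over $K$, which is simple, regular, self-injective, directly finite and without minimal right ideals [G2, Chapter 19].

Let $B$ be the closure in $T$ of the union of the earlier rings $B$. Let $\mu$ be the uniform product measure on $\{0,1\}^{\mathbb N}$. The measurable complex functions modulo null sets form an algebra that is complete for the metric $\mu\{f\ne g\}$. By (8), $\pi$ extends to a homomorphism from $B$ to this algebra.

At each finite stage, $\operatorname{rk}(\operatorname{LP}(x)-\operatorname{LP}(y))\le2\operatorname{rk}(x-y)$. This holds because the intersection of the ranges of $x$ and $y$ has codimension at most $\operatorname{rank}(x-y)$ in each. So if $x_m\to x$ in $T$, with each $x_m$ in a finite stage, the projections $\operatorname{LP}(x_m)$ converge to a projection $p\in B$. We have $px=x$ and $\operatorname{rk}p=\operatorname{rk}x$, so $xT=pT$. Again, every principal right ideal of $T$ is generated by a projection in $B$.

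In either case, define
$$R=\{x\in B:\pi(x)\text{ is real-valued}\}.$$
This \*-ring contains all projections of $B$, because idempotent functions are real-valued. Right annihilators in $T$ are principal, so $R$ is a Baer \*-factor with the same projection lattice as $T$. An element with zero right annihilator in $R$ has zero right annihilator in $T$, so it is invertible in $T$. Hence (F) holds, and $R$ has a dimension by Theorem A(2).

Let $i=\sqrt{-1}$. The scalars $t_1$ and $it_1$ lie in $\ker\pi\subseteq R$. The right ideal $t_1R+it_1R$ is isomorphic to $N=R+iR\subseteq B$.

If $f:N\to R$ is $R$-linear, then $f(i)t_1=f(it_1)=f(1)it_1$, so $f(i)=if(1)$. Both $f(1)$ and $if(1)$ lie in $R$, which forces $\pi(f(1))=0$. If $N$ were projective, a dual basis would give $1=\sum b_kf_k(1)$ with $b_k\in N$. Applying $\pi$ would give $1=0$. So $R$ is not semihereditary.

In particular, (V) fails for these rings, so (F) is strictly weaker than (K).

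**Example 7.4: (V) without positivity.** Let $R=M_2(\mathbb Z_3)$, over the 3-adic integers, with transposition as involution. For a primitive vector $(a,b)$, the element $a^2+b^2$ is a unit. So every projection of $M_2(\mathbb Q_3)$ lies in $R$, and $R$ is a Baer \*-factor.

Condition (K) holds because $\mathbb Z_3$ is a principal ideal domain and transposition preserves rank. By Theorem B, $R$ satisfies (V). Its involution is not positive definite, since $-1$ is a sum of two squares in $\mathbb Z_3$.
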